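# BILATERAL DETERMINISM OF FINITE-STATE ρ-MIXING PROCESSES

Claude

*Autonomous unpublished manuscript*

We show that any finite-state stationary process can be made bilaterally deterministic by changing an arbitrarily small proportion of its coordinates. Each maximal correlation coefficient of the new process is bounded by the larger of the old coefficient and a fixed sequence decaying faster than every power. In particular, there is a nondegenerate two-state process which is both $\rho$-mixing and bilaterally deterministic; this answers a question of Burton, Denker and Smorodinsky. The modification is driven by a Poisson suspension, whose maximal correlations are computed on its base. We also prove that, with four states, the mixing can be arbitrarily fast short of $m$-dependence.

**1. Introduction.** A stationary process $\{X_t\}_{t\in\mathbb Z}$ is *bilaterally deterministic* if each finite stretch of it can be computed from the remaining coordinates. This property is compatible with a great deal of randomness. Following an example of Olshen, Gurevič constructed such a process with finitely many states and trivial one-sided tails (see [2], Section 2.6). Ornstein and Weiss [9] showed that every ergodic transformation of finite entropy has a generator of this kind.

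Absolute regularity, on the other hand, forces the double tail to be trivial ([2], Section 2.5). Among the classical mixing conditions between past and future, only Rosenblatt's $\alpha$-mixing and the stronger $\rho$-mixing can therefore coexist with bilateral determinism. Bradley [1] gave a $\rho$-mixing example, with an arbitrarily fast rate, but its state space is not discrete. In 1996, Burton, Denker and Smorodinsky [3] gave a finite-state $\alpha$-mixing example, and asked whether a nondegenerate finite-state process can be both $\rho$-mixing and bilaterally deterministic. This is Question 3 in Bradley's survey [2] and, to our knowledge, it has remained open.

Our starting point is the method of Roy [10], who treats an infinitely divisible process as a factor of the Poisson suspension above its Lévy measure, and carries properties of that measure over to the process through the Fock space. We apply the same mechanism to conditional expectations. The maximal correlation between the past and the future of a suspension becomes the norm of an operator on the base. A suitable Lévy measure then allows us to write very long random words into any process, with a control on $\rho$-mixing that does not depend on their length. These words serve to store redundancy.

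Our main result answers the question positively, in two strong forms. First, on any finite alphabet, every $\rho$-mixing process is a limit, in the $\bar d$-metric, of $\rho$-mixing bilaterally deterministic processes (Theorem 5.1 and Corollary 5.2). Second, on four letters, the coefficients $\rho(n)$ can be made smaller than any prescribed positive sequence (Theorem 6.1). Bradley's theorem thus holds, with the same rates, for finite-state processes.

Section 2 collects elementary facts on maximal correlation, none of which we claim as new. Section 3 deals with Poisson suspensions. Section 4 shows how to make one window recoverable, and Section 5 iterates this step. In Section 6, which treats arbitrary rates, the Poisson measure gives way to independent bits and their Walsh expansion. We borrow three devices from information theory: the inner product extractor of Chor and Goldreich [4], random binning as in Cover [5], and Gilbert's synchronization codes [7].

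**2. Elements of weak dependence.** All intervals are intervals of $\mathbb Z$, and bits are added modulo 2. Once an integer $n\ge1$ is fixed, we call $(-\infty,0]$ the *past*, $[1,n-1]$ the *gap* and $[n,\infty)$ the *future*.

2.1. *Definitions.*

DEFINITION 2.1. A stationary process $X$ is *bilaterally deterministic* if, for every $r\geq 0$, $\{X_t\}_{|t|\le r}$ is a.s. equal to a measurable function of $\{X_t\}_{|t|>r}$. Equivalently, the double tail $\bigcap_r\sigma(X_t,|t|>r)$ equals $\sigma(X)$ modulo null sets.

DEFINITION 2.2. The *maximal correlation* $\rho(\mathcal A,\mathcal B)$ of two $\sigma$-fields is the least $\rho\ge 0$ such that
$$|\mathrm{Cov}(f,g)|\le\rho\,(\mathrm{Var}f\ \mathrm{Var}\,g)^{1/2}$$
for all $f\in L^2(\mathcal A)$ and $g\in L^2(\mathcal B)$. We put
$$\rho_X(n):=\rho\big(\sigma(X_t,t\le0),\sigma(X_t,t\ge n)\big).$$
The process is *$\rho$-mixing* if $\rho_X(n)\to0$.

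To bound $\rho_X(n)$, it is enough to consider functions of finitely many coordinates. On a finite alphabet, such a bound therefore passes to limits in distribution.

2.2. *Conditioning.*

LEMMA 2.3. *Let $\mathcal A,\mathcal B\subset\mathcal G$ and $\mathcal A',\mathcal B'$ be $\sigma$-fields. Assume that $\mathbb E[\,\cdot\,|\mathcal G]$ maps $L^2(\mathcal A')$ into $L^2(\mathcal A)$ and $L^2(\mathcal B')$ into $L^2(\mathcal B)$. Assume also that, conditionally on $\mathcal G$, the maximal correlation of $\mathcal A'$ and $\mathcal B'$ is a.s. at most $\eta$. Then*
$$\rho(\mathcal A',\mathcal B')\le\max\{\rho(\mathcal A,\mathcal B),\eta\}.$$

PROOF. For $f\in L^2(\mathcal A')$ and $g\in L^2(\mathcal B')$, the formula of total covariance bounds $|\mathrm{Cov}(f,g)|$ by
$$\eta\big(\mathbb E\,\mathrm{Var}(f|\mathcal G)\ \mathbb E\,\mathrm{Var}(g|\mathcal G)\big)^{1/2}+\rho(\mathcal A,\mathcal B)\big(\mathrm{Var}\,\mathbb E[f|\mathcal G]\ \mathrm{Var}\,\mathbb E[g|\mathcal G]\big)^{1/2}.$$
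The Cauchy–Schwarz inequality and the formula of total variance give the result. □

By induction and approximation, this contains the following theorem.

PROPOSITION 2.4 (Csáki and Fischer [6]). *If the countably many $\sigma$-fields $\mathcal A_i\vee\mathcal B_i$ are independent, then $\rho(\bigvee_i\mathcal A_i,\bigvee_i\mathcal B_i)=\sup_i\rho(\mathcal A_i,\mathcal B_i)$.*

2.3. *Sharing a bit between two words.* The next lemma is a variant of the inner product bound in [4].

LEMMA 2.5. *Place bits $(u_1,\dots,u_b,u_0)$, in this order, on an interval, and bits $(v_0,v_1,\dots,v_b)$ on an interval lying to its right. For a given $\kappa\in\{0,1\}$, let them be uniformly distributed on the solutions of*
$$u_0+v_0+\sum_{i=1}^b u_iv_i=\kappa .\tag{2.1}$$
*Then each of the two words is uniformly distributed, and the maximal correlation between the bits in the past and those in the future is at most $2^{-\min(n,b)/2}$.*

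PROOF. If either $u_0$ or $v_0$ is omitted, the other bits are independent and fair. This proves the first assertion, and also the second when $u_0$ or $v_0$ lies in the gap.

Suppose that $u_0$ is in the past and $v_0$ in the future. The joint density of the two words is $1+(-1)^{\kappa+u_0+v_0+\sum u_iv_i}$. The rows of the matrix $((-1)^{\sum u_iv_i})$ are orthogonal, which gives the bound $2^{-b/2}$.

By symmetry, it remains to treat the case where $u_0$ and $v_0$ are both in the future and the past contains exactly $u_1,\dots,u_j$, with $j\ge1$. Put $J=j+n-1\le b$. The future is generated by $u_{J+1},\dots,u_b,u_0,v_1,\dots,v_b$ and $\sum_{i\le J}u_iv_i$. Let $\xi\in\{0,1\}^j$ be nonzero. The conditional expectation of the character $(-1)^{\sum\xi_iu_i}$ given the future is this same character when $(v_1,\dots,v_J)=(\xi,0,\dots,0)$, and is zero otherwise. Conditioning on the future therefore multiplies the norm of a centered function of the past by $2^{-J/2}\le2^{-n/2}$. □

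**3. Maximal correlation in a Poisson suspension.** Let $N$ be a Poisson measure whose intensity is a $\sigma$-finite measure $\mu$ on $(\Omega,\mathcal F)$.

3.1. *Fock space.* We use the following facts (see [10], Section 4.3). The space of square integrable functions of $N$ is isometric to the direct sum of the symmetric tensor powers of $L^2(\mu)$, the power of order zero being the constants. For a simple function $h$ with support of finite measure, the exponential vector $\bigoplus_k h^{\otimes k}/\sqrt{k!}$ corresponds to
$$\mathcal E_h=e^{-\int h\,d\mu}\prod_{x\in N}(1+h(x)).$$

Given $\mathcal A\subset\mathcal F$, let $P_{\mathcal A}$ be the orthogonal projection of $L^2(\mu)$ onto its subspace of $\mathcal A$-measurable functions. Let $\mathcal A^\star$ be the $\sigma$-field generated by the $N(E)$, where $E\in\mathcal A$ and $\mu(E)<\infty$. The next statement is the Poisson counterpart of the Gaussian theorem of Kolmogorov and Rozanov [8].

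PROPOSITION 3.1. *For all $\mathcal A,\mathcal B\subset\mathcal F$, we have $\rho(\mathcal A^\star,\mathcal B^\star)=\|P_{\mathcal A}P_{\mathcal B}\|$.*

PROOF. The vectors $\mathcal E_h$, with $h$ simple and $\mathcal A$-measurable, span a dense subspace of $L^2(\mathcal A^\star)$. Their closed span is also the Fock space of the range of $P_{\mathcal A}$. Hence $\mathbb E[\,\cdot\,|\mathcal A^\star]$ acts on the $k$th chaos as $P_{\mathcal A}^{\otimes k}$, and likewise for $\mathcal B$. On the orthocomplement of the constants, the product of the two conditional expectations has norm $\sup_{k\ge1}\|P_{\mathcal A}P_{\mathcal B}\|^k=\|P_{\mathcal A}P_{\mathcal B}\|$. □

3.2. *A Poisson measure of intervals.* We set
$$\theta(n):=K\exp\big(-\tfrac18(\log n)^2\big),$$
where the absolute constant $K\ge1$ is so large that, for all $n\ge1$,
$$\theta(n)\ge2^{-n/2}\qquad\text{and}\qquad\theta(n)^2\ge\sum_{s>n}s\,e^{-s^{1/4}/7}.$$

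Fix $\lambda>0$ and an integer $m\ge1$. Let $\Omega$ be the set of nonempty finite intervals, and let $\mu$ give to each interval of length $i$ the mass
$$w(i):=\begin{cases}\lambda e^{-i^{1/4}},& i\le m\text{ or }i=2m,\\ 0,&\text{otherwise.}\end{cases}$$
The measure $\mu$ is shift-invariant and dissipative. If intervals are identified with their indicators, it is the Lévy measure of the infinitely divisible process which counts the atoms of $N$ containing $t$.

Let $\mathcal A$ and $\mathcal B$ be generated, respectively, by the trace of an interval on the past and by its trace on the future.

LEMMA 3.2. *For all $\lambda$, $m$ and $n$, we have $\rho(\mathcal A^\star,\mathcal B^\star)\le\theta(n)$.*

PROOF. Put $\bar w(i)=\sum_{s\ge i}w(s)$. This is the mass of the set of intervals whose trace on the past is $[1-i,0]$. It is also the mass of the set of those whose trace on the future is $[n,n+i-1]$. Let $F,G\in L^2(\mu)$ be $\mathcal A$- and $\mathcal B$-measurable, with values $F_i$ and $G_i$ on these sets.

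The intervals that miss the past form an atom of $\mathcal A$ of infinite mass, so $F$ vanishes there. The same holds for $G$ and the future. Thus,
$$\langle F,G\rangle=\sum_{i,j\ge1}w(i+j+n-1)F_iG_j,$$
and consequently
$$\|P_{\mathcal A}P_{\mathcal B}\|^2\le\sum_{i,j}\frac{w(i+j+n-1)^2}{\bar w(i)\bar w(j)},$$
where only terms with a nonzero numerator are kept.

In such a term, put $s=i+j+n-1$ and suppose that $j\le i$. Then $j\le s/2\le m$, so that $\bar w(j)\ge\lambda e^{-(s/2)^{1/4}}$. Moreover, $\bar w(i)\ge w(s)$. Since $1-2^{-1/4}>1/7$, the term is at most $e^{-s^{1/4}/7}$. Each $s>n$ occurs at most $s$ times, and Proposition 3.1 concludes the proof. □

**4. Making one window recoverable.** From now on, $A$ is a finite alphabet containing the letters 0 and 1. This section is devoted to the following statement.

PROPOSITION 4.1. *Let $Y$ be a stationary $A$-valued process, let $r\ge0$ and let $\delta>0$. Using additional independent randomness, one can construct an $A$-valued process $Y'$, jointly stationary with $Y$, such that:*

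(i) $\mathbb P(Y'_0\ne Y_0)\le\delta$;

(ii) $\rho_{Y'}(n)\le\max\{\rho_Y(n),\theta(n)\}$ *for all $n\geq 1$;*

(iii) *for some $\ell>r$, a function of $\{Y'_t\}_{r<|t|\le\ell}$ equals $\{Y'_t\}_{|t|\le r}$ with probability at least $1-\delta$.*

4.1. *Construction.* Let $c$ be a large integer. Put
$$d=c^2,\qquad m=2d,\qquad\lambda=m^{-2},\qquad p=w(2m),\qquad\ell=2\lceil m/p\rceil .$$
As $c\to\infty$, we have
$$\log\ell\sim\log(\ell+2m)\sim\sqrt{2c}.\tag{4.1}$$

Let $N$ be the Poisson measure of Section 3.2, independent of $Y$. Each atom of $N$, counted with multiplicity, receives an independent fair bit at each of its sites. Some of these bits will be reset below. The process $Y'$ is then defined as follows: $Y'_t=Y_t$ if no atom contains $t$, and otherwise $Y'_t$ is the sum of the bits carried at $t$.

An atom $(x-m,x+m]$ of length $2m$ is called *long*, and $x$ is its *center*. It has four quarters of length $d$. The other atoms are called *short*. A *link* is a pair of consecutive centers $x<x'$, both of multiplicity one, such that $2m<x'-x\le\ell$. To a link we attach the following words:

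- its *left key*, made of the bits in the first quarter of the atom centered at $x$;
- its *right key*, made of the bits in the fourth quarter of the atom centered at $x'$;
- its *tag*, made of the bits in the third quarter of the atom centered at $x$;
- its *message*, which is the pair formed by the tag and the word $Y'$ on $(x+m,x'-m]$.

Bits that belong to no key are called *free*. No long atom meets $(x+m,x'-m]$. Messages therefore depend only on $Y$, $N$ and the free bits.

Cut each key into $c$ segments of length $c$. Let $\Phi\in\{0,1\}^c$ be the vector whose $i$th coordinate is the left-hand side of (2.1), with $b=c-1$, evaluated on the $i$th segments of the two keys. Let $h$ be a map from the finite set of possible messages to $\{0,1\}^c$; it will be chosen in Section 4.3. In every link, we reset the $c$ bits $v_0$ of the right key so that
$$\Phi(\text{left key},\text{right key})=h(\text{message}).\tag{4.2}$$

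This completes the definition of $Y'$, and the construction commutes with the shift. Distinct links use distinct key bits. Given $Y$, $N$ and the free bits, the pairs of corresponding segments are thus independent, and each is distributed as in Lemma 2.5.

We have $\mathbb P(Y'_0\ne Y_0)\le\sum_i iw(i)=O(\lambda)$, so (i) holds for large $c$.

4.2. *Mixing.*

LEMMA 4.2. *If $c$ is large, then* (ii) *holds for every choice of $h$.*

PROOF. Fix $n$, and put
$$\mathcal G=\sigma(Y,N),\qquad\mathcal G_-=\sigma(Y_t,t\le0)\vee\mathcal A^\star,\qquad\mathcal G_+=\sigma(Y_t,t\ge n)\vee\mathcal B^\star .$$
By Proposition 2.4 and Lemma 3.2, $\rho(\mathcal G_-,\mathcal G_+)\le\max\{\rho_Y(n),\theta(n)\}$.

A long atom with center at most $-1$ leaves a trace of length greater than $m$ on the past, and can be recognized from this trace. The links $(x,x')$ with $x'\le-1$ are therefore determined by $\mathcal A^\star$, and their messages lie in the past. If $x'\ge0$, no bit of the right key lies in the past. The left key of such a link is uniform and independent of the free bits and of the keys of other links, exactly as if the link were absent.

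It follows that the conditional distribution of $\{Y'_t\}_{t\le0}$ given $\mathcal G$ is $\mathcal G_-$-measurable. In the same way, the links with $x\ge n$ are determined by $\mathcal B^\star$ and have their messages in the future, while the other links have no bit of their left key in the future. The conditional distribution of $\{Y'_t\}_{t\ge n}$ given $\mathcal G$ is thus $\mathcal G_+$-measurable. By Lemma 2.3, it remains to bound the maximal correlation when $Y$ and $N$ are fixed.

For this, we apply Lemma 2.3 a second time, conditioning on the free bits. The free bits of the past are independent of those of the future. By the preceding discussion, the conditional distribution of the key bits on either side depends only on the free bits on that side. By Proposition 2.4 and Lemma 2.5, the conditional maximal correlation is at most $2^{-\min(n,c-1)/2}$. It is zero if $n>\ell+2m$, since no link then reaches both sides.

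Finally, $2^{-n/2}\le\theta(n)$. Since $(\log2)/4>1/8$, (4.1) also gives $2^{-(c-1)/2}\le\theta(n)$ for all $n\le\ell+2m$, as soon as $c$ is large. □

4.3. *Decoding.*

LEMMA 4.3. *If $c$ is large, then* (iii) *holds for some choice of $h$.*

PROOF. A *candidate* is a triple $(y,y',a)$ with
$$-\ell/2\le y<-r-m,\qquad r+m<y'\le\ell/2,\qquad a\in A^{[-r,r]} .$$
To test it, fill the window $[-r,r]$ with $a$, read two keys and a message from the resulting sequence as though $(y,y')$ were a link, and check (4.2). The test fails if a key or the tag is not binary. The decoder returns the word $a$ of some candidate that passes, if there is one. It uses only $\{Y'_t\}_{r<|t|\le\ell}$.

We choose $h$ uniformly at random, independently of all else, and show that the probability of error tends to zero as $c\to\infty$. Some deterministic $h$ then does at least as well.

Let $x$ be the last negative center and $x'$ the first nonnegative one. We have $p\ell\to\infty$ and $p(r+m)\to0$. Moreover, the expected number of short atoms meeting a given interval of length $2m$ is $O(\lambda m)=o(1)$. Hence, with probability tending to one, $(x,x')$ is a link within the range allowed for candidates, and no other atom meets its two atoms. The candidate formed by $x$, $x'$ and the true content of the window then passes.

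It remains to exclude wrong answers. Let $\mathcal L$ be the set of links whose first center lies in $[-3\ell,3\ell]$; the other links do not affect $Y'$ on $[-\ell,\ell]$. The tags in $\mathcal L$ are distinct outside an event of probability $O(\ell^22^{-d})$. Given $Y$, $N$ and free bits for which they are distinct, the values of $h$ at the messages of $\mathcal L$ are independent and uniform. All key bits in $\mathcal L$ are then independent and fair. The values of $h$ at all other messages remain uniform and independent of these bits.

We claim that, outside an event of probability $O(\ell^22^{-d})$, the tag of a link $(z,z')\in\mathcal L$ never equals the word $Y'$ on $(y,y+d]$ with $y\ne z$ and $|y|\le\ell/2$. By the previous paragraph, it suffices to check this when all bits are independent. Fix $z$, $y$ and everything except this tag $(\tau_1,\dots,\tau_d)$. In the system $\tau_i=Y'_{y+i}$, $1\le i\le d$, the right-hand side involves no bit of the tag other than $\tau_{i+y-z}$. The system is triangular and has at most one solution, so it holds with probability at most $2^{-d}$. Summing over $z$ and $y$ proves the claim.

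Outside these exceptional events, consider a candidate whose message is that of a link $(z,z')\in\mathcal L$. Comparing tags gives $y=z$, and comparing lengths gives $y'=z'$. The word $a$ is then the true content of the window. Any other candidate passes with conditional probability at most $2^{-c}$. The probability of error is therefore at most
$$o(1)+O(\ell^22^{-d})+\ell^2|A|^{2r+1}2^{-c},$$
which tends to zero by (4.1). □

Proposition 4.1 is now proved.

**5. Density of bilaterally deterministic processes.** The bound in (ii) is a maximum, so it does not deteriorate when the construction is repeated.

THEOREM 5.1. *Let $Z$ be a stationary process on a finite alphabet with at least two letters, and let $\varepsilon>0$. There exists a bilaterally deterministic process $X$ on the same alphabet, jointly stationary with $Z$, such that $\mathbb P(X_0\ne Z_0)\le\varepsilon$ and*
$$\rho_X(n)\le\max\big\{\rho_Z(n),\,Ke^{-(\log n)^2/8}\big\}\qquad\text{for all }n\ge1 .$$

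PROOF. We may assume that $\varepsilon\le1$. Put $Y^0=Z$. Obtain $Y^k$ from $Y^{k-1}$ by Proposition 4.1, with $r=k$ and $\delta=\delta_k$, and let $\ell_k$ be the integer given by (iii). We choose $\delta_k\le2^{-k}\varepsilon$ so small that $(2\ell_j+1)\delta_k\le2^{-k}$ for all $j<k$.

By the Borel–Cantelli lemma, for each $t$ the sequence $Y_t^k$ is a.s. eventually constant. Its limit $X_t$ defines a stationary process with $\mathbb P(X_0\ne Z_0)\le\varepsilon$. By induction, $\rho_{Y^k}\le\max\{\rho_Z,\theta\}$, and this bound passes to $X$.

The processes $X$ and $Y^k$ agree on $[-\ell_k,\ell_k]$ outside an event of probability at most $2^{-k}$. Applied to $X$, the $k$th decoder thus recovers $\{X_t\}_{|t|\le k}$ from $\{X_t\}_{|t|>k}$ with probability of error at most $2^{1-k}$. For fixed $r$, it follows that $\{X_t\}_{|t|\le r}$ is a limit in probability of functions of $\{X_t\}_{|t|>r}$. □

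Taking for $Z$ a sequence of independent fair bits, and $\varepsilon<1/2$, we answer the question of [3].

COROLLARY 5.2. *There exists a nondegenerate stationary two-state process which is bilaterally deterministic and $\rho$-mixing, at a rate faster than every power of $n$.*

**6. Arbitrary rates of mixing.** In Section 4, a link creates a correlation across gaps as long as the link itself. We now arrange for each level of redundancy to cancel exactly across gaps much shorter than its range. The notation of this section is independent of that of Sections 4 and 5.

THEOREM 6.1. *For every sequence $\{\varepsilon_n\}_{n\ge1}$ of positive numbers, there exists a nondegenerate stationary four-state process $X$ which is bilaterally deterministic and satisfies $\rho_X(n)\le\varepsilon_n$ for all $n\ge1$.*

We may assume that $\varepsilon_n$ is nonincreasing. The process will be $X_t=(W_t,U_t)\in\{0,1\}^2$, where $W$ is a sequence of independent fair bits.

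6.1. *Markers.* We choose integers $p_1,s_1,p_2,s_2,\dots$, in this order, each sufficiently large in terms of the preceding ones. Put $\ell_0=0$ and
$$\ell_k=2^{s_k-2},\qquad M_k=4(p_1+\dots+p_k).$$
We require from the outset that $p_k\ge k$, that $s_k$ be strictly increasing, that $\ell_k>M_k$, and that
$$\sum_{k\ge1}\frac{\log_2(\ell_k+1)}{\ell_k}\le\frac18 .\tag{6.1}$$

Let $C_k$ be the set of binary words of length $\ell_k$ which begin with $0^{s_k}1$, end with 1, contain no other occurrence of $0^{s_k}$, and have no suffix in $C_j$ for any $j<k$. A *block of level $k$* is an interval $B$ of length $\ell_k$. It is *active* if $W_B\in C_k$.

Put $I_k=[-\ell_{k-1},\ell_{k-1}]$. For $k\geq 2$, let $E_k$ be the event that some block of level $k$ contains $I_k$ and is active whatever values are substituted for $W$ on $I_k$.

LEMMA 6.2. (a) *Distinct active blocks of the same level are disjoint. In particular, a block of level $k$ is active with probability at most $1/\ell_k$.*

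(b) *Distinct active blocks have distinct left endpoints and distinct right endpoints.*

(c) *If the $s_k$ are large enough, then a.s. infinitely many $E_k$ occur.*

PROOF. Suppose that two distinct active blocks of level $k$ overlap. The initial run $0^{s_k}$ of the second either lies inside the first or contains its last letter. Both are excluded, which proves (a). For (b), words of different levels begin with different numbers of zeros, and none is a suffix of another.

For (c), note that $E_k$ depends only on $W$ on $I_{k+1}\setminus I_k$, so these events are independent. If $s_k$ is large, at least $\ell_k/2$ blocks of level $k$ contain $I_k$ away from their first $s_k+1$ sites and their last $\ell_{k-1}$ sites. Such a block has the required prefix and last letter with probability $2^{-s_k-2}$. Given this, three obstructions remain:

- a suffix in some $C_j$, $j<k$, with probability at most $2\sum_j1/\ell_j\le1/4$;
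- another occurrence of $0^{s_k}$ avoiding $I_k$, with probability at most $\ell_k2^{-s_k}=1/4$;
- an occurrence meeting $I_k$ for some substitution, with probability at most $(s_k+|I_k|)2^{|I_k|-s_k}\le1/4$.

Each of these blocks thus realizes $E_k$ with probability at least $1/(64\ell_k)$. By (a), two blocks cannot do so simultaneously. Hence $\mathbb P(E_k)\ge1/128$, and the Borel–Cantelli lemma applies. □

6.2. *Definition of the process.* For each $k$, take a word $a_k\in\{0,1\}^{p_k}$, indexed from 0, and a map $Q_k:\{0,1\}^{\ell_k}\to\{0,1\}$. For a block $B$ of level $k$, let $\varphi_B\in\{0,1\}^{\mathbb Z}$ vanish outside $B$, equal 1 at both endpoints of $B$, and satisfy
$$\varphi_B(\min B+i)=a_k(i\bmod p_k),\qquad0<i<\ell_k-1 .$$
For a finite set $\gamma$ of blocks, put $\varphi_\gamma=\sum_{B\in\gamma}\varphi_B$. Lemma 6.2(b) has the following consequence:

(∗) *If $\gamma$ is nonempty and its blocks are active, then $\varphi_\gamma$ equals 1 at the least and at the greatest site covered by $\gamma$.*

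In particular, the $\varphi_B$ of active blocks are linearly independent modulo 2. By compactness, the equations
$$\langle\varphi_B,U\rangle=Q_k(W_B),\qquad B\text{ active of level }k,\ k\ge1,\tag{6.2}$$
have solutions. These form a coset of a closed subgroup of $\{0,1\}^{\mathbb Z}$. Given $W$, we let $U$ have the Haar distribution on this coset. The process $X=(W,U)$ is stationary and nondegenerate.

Put $H_B=1_{C_k}(W_B)(-1)^{Q_k(W_B)}$ and $H_\gamma=\prod_{B\in\gamma}H_B$. Given $W$, the character $(-1)^{\langle\psi,U\rangle}$ has mean $H_\gamma$ if $\psi=\varphi_\gamma$ for a set $\gamma$ of active blocks, and mean zero otherwise. Consequently, for a function $F$ of finitely many coordinates of $X$,
$$\mathbb E[F|W]=\sum_\gamma H_\gamma\,\hat F(W,\varphi_\gamma),\qquad\hat F(W,\psi):=\int F(W,u)(-1)^{\langle\psi,u\rangle}\,du,\tag{6.3}$$
where $du$ is the fair product measure. By (∗), if $F$ depends only on the sites of an interval, then only blocks contained in this interval contribute to the sum.

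6.3. *Expansion of the covariance.* For a bounded function $H$ of $W$, let $\|H\|_*$ be the supremum of $|\mathbb E[Hfg]|$ over functions $f$ of $\{W_t\}_{t\le0}$ and $g$ of $\{W_t\}_{t\ge1}$ with $\|f\|_2=\|g\|_2=1$. By independence, $\|H\|_*\le\|H\|_2$.

Fix $n$. A block is *crossing* if it is contained neither in the past nor in the future. Let $\Gamma_n$ be the family of nonempty finite sets $\gamma$ of crossing blocks such that $H_\gamma$ is not identically zero and $\varphi_\gamma$ vanishes on the gap.

LEMMA 6.3. *We have $\rho_X(n)\le\sum_{\gamma\in\Gamma_n}\|H_\gamma\|_*$.*

PROOF. Let $f$ and $g$ depend on finitely many coordinates of $X$, in the past and in the future respectively. Apply (6.3) to $fg$, and split each set of blocks into those contained in the past, those contained in the future, and the set $\gamma$ of crossing ones. The integral over $u$ is zero unless $\varphi_\gamma$ vanishes on the gap, in which case it factorizes. Summing over the first two parts and using (6.3) again, we obtain
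$$\mathbb E[fg|W]=\sum_{\gamma\in\Gamma_n\cup\{\varnothing\}}H_\gamma f_\gamma g_\gamma,$$
where
$$f_\gamma=\mathbb E\big[f\,(-1)^{\langle\varphi_\gamma^-,U\rangle}\big|W\big],\qquad g_\gamma=\mathbb E\big[g\,(-1)^{\langle\varphi_\gamma^+,U\rangle}\big|W\big].$$
Here $\varphi^-_\gamma$ and $\varphi_\gamma^+$ are the restrictions of $\varphi_\gamma$ to the past and to the future, and only finitely many terms are nonzero.

By the observation following (6.3), $f_\gamma$ depends only on $\{W_t\}_{t\le0}$ and $g_\gamma$ only on $\{W_t\}_{t\ge n}$. Moreover, $\|f_\gamma\|_2\le\|f\|_2$ and $\|g_\gamma\|_2\le\|g\|_2$. The term $\gamma=\varnothing$ has expectation $\mathbb Ef\,\mathbb Eg$, and the lemma follows. □

6.4. *Long gaps.* Call $a_k$ *new* if it cannot be read, on an interval of length $p_k$, in any sum $\varphi_\gamma$ where $\gamma$ consists of blocks of levels less than $k$, those of equal level being disjoint. The empty set $\gamma$ is allowed.

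Disjoint blocks of level $j$ meeting a given interval of length $p_k$ can be chosen in at most $(\ell_j+1)^{p_k/\ell_j+2}$ ways, since $\ell_j$ consecutive sites contain at most one left endpoint. By (6.1), at most $2^{p_k/8}\prod_{j<k}(\ell_j+1)^2$ words fail to be new. We take $p_k$ so large that their proportion is at most $2^{-k-2}$.

LEMMA 6.4. *Assume that every $a_k$ is new. If $\gamma\in\Gamma_n$ has highest level $k$, then $n\le M_k+1$.*

PROOF. Since $H_\gamma\not\equiv0$, the blocks of $\gamma$ are simultaneously active for some value of $W$.

Let $J$ be an interval on which $\varphi_\gamma$ vanishes, and let $B\in\gamma$ have level $k$. If $|B\cap J|>2p_k$, then $\varphi_B$ displays a complete copy of $a_k$ inside $J$. No other block of level $k$ in $\gamma$ meets this copy, so it is cancelled by blocks of lower levels. This is impossible, since $a_k$ is new.

Thus $|B\cap J|\le2p_k<\ell_k$, and $B$ can meet $J$ only within its first or last $2p_k$ sites. Remove these sites from $J$. On what remains, the blocks of levels less than $k$ have zero sum, and we can repeat the argument with them.

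Suppose that $n-1>M_k$. Starting from the gap, this procedure leaves a site $x$ of the gap which lies in no block of $\gamma$. Some block of $\gamma$ lies on one side of $x$, say the left. Since the blocks are crossing, the greatest right endpoint of those lying to the left of $x$ belongs to the gap. By (∗), $\varphi_\gamma$ equals 1 there, a contradiction. □

6.5. *Short gaps.* Let $S_k$ be the sum of $\|H_\gamma\|_*$ over the sets $\gamma$ of highest level $k$ all of whose blocks meet $[1,M_k]$. When $n\le M_k+1$, every crossing block meets this interval. If every $a_k$ is new, Lemmas 6.3 and 6.4 therefore give
$$\rho_X(n)\le\sum_{k:\ M_k+1\ge n}S_k .\tag{6.4}$$
The essential point is that $M_k$ is fixed before $\ell_k$.

LEMMA 6.5. *Let $Q_k$ be chosen uniformly at random. As $s_k\to\infty$, the preceding integers being fixed, the mean of $S_k$ tends to zero, uniformly in $Q_1,\dots,Q_{k-1}$.*

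PROOF. Write $\ell=\ell_k$. The blocks of lower levels involved in $S_k$ lie in $V=[-\ell_{k-1},M_k+\ell_{k-1}]$, so they can be chosen in a number of ways that does not depend on $\ell$.

If $H_\gamma\not\equiv0$, the blocks of level $k$ in $\gamma$ are disjoint. Since $\ell>M_k$, there are at most two of them. If there are two, each has an endpoint in $[1,M_k]$. This leaves a bounded number of terms, each at most $\|H_\gamma\|_2\le\ell^{-1/2}$ by Lemma 6.2(a).

Suppose that there is a single block $B$ of level $k$. The other factors of $H_\gamma$ form a function of $W_V$ bounded by 1. Expanding it according to the value of $W_V$ gives $\|H_\gamma\|_*\le2^{|V|}\|H_B\|_*$. It is thus enough to estimate $\sum_B\|H_B\|_*$.

Let $B$ have $j$ sites in the past. View $H_B$ as a kernel $H(x,y)$, where $x\in\{0,1\}^j$ and $y\in\{0,1\}^{\ell-j}$. Bounding the fourth power of its operator norm by the sum of the fourth powers of its singular values, we get
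$$\|H_B\|_*^4\le\mathbb E_{x,x',y,y'}\big[H(x,y)H(x',y)H(x',y')H(x,y')\big],$$
the four variables being independent and uniform. Averaging over $Q_k$ kills every term with $x\ne x'$ and $y\ne y'$. Hence, the mean of $\|H_B\|_*$ is at most
$$\min\big\{\ell^{-1/2},\,2^{-j/4}+2^{-(\ell-j)/4}\big\}.$$

The value $j=0$ occurs for $M_k$ blocks, and each $j\in[1,\ell-1]$ for one block. The mean of the sum is therefore at most
$$M_k\ell^{-1/2}+2\sum_{j\ge1}\min\{\ell^{-1/2},2^{-j/4}\},$$
which tends to zero. □

6.6. *Proof of Theorem* 6.1. Choose all the $a_k$ and $Q_k$ independently and uniformly, and independently of $W$. By Lemma 6.5 and Markov's inequality, we can take $s_k$ so large that
$$S_k\le2^{-k}\varepsilon_{M_k+1}$$
outside an event of probability $2^{-k-2}$. With probability at least $1/2$, all these inequalities hold and every $a_k$ is new. In that case, (6.4) gives $\rho_X(n)\le\varepsilon_n$ for all $n$.

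It remains to show that $X$ is bilaterally deterministic for almost every choice of the $a_k$ and $Q_k$. Let $e$ and $e'$ be finitely supported binary sequences, not both zero. Suppose that $k$ is large and that $E_k$ occurs, with block $B$. Then $B$ is active for both $W$ and $W+e$, and contains the supports of $e$ and $e'$ in its interior. Put
$$\Delta_k=\langle\varphi_B,e'\rangle+Q_k((W+e)_B)+Q_k(W_B).$$

Given $W$, the $\Delta_k$ are independent fair bits. If $e\ne0$, this comes from $Q_k$. If $e=0$, it comes from $a_k$, as soon as $p_k$ exceeds the diameter of the support of $e'$. By Lemma 6.2(c), a.s. some $\Delta_k$ equals 1. Whenever $(W,U)$ satisfies (6.2), the pair $(W+e,U+e')$ then violates it.

There are countably many pairs $(e,e')$. By Fubini's theorem, for almost every choice of the $a_k$ and $Q_k$, the sequence $X$ is a.s. the only solution of (6.2) among its own finite modifications. The content of any window is then the unique filling compatible with (6.2), which is a measurable function of the other coordinates. □

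REMARK. The rates in Theorem 6.1 cannot be improved. If $\rho_X(n)=0$ for some $n$, then $X$ is $m$-dependent, hence absolutely regular, and its double tail is trivial. The theorem also shows that, even on a finite alphabet, no positive rate of $\rho$-mixing implies absolute regularity, that is, the weak Bernoulli property.

**7. Conclusion.** Finiteness of the state space does not prevent a $\rho$-mixing process from being bilaterally deterministic, whatever positive rate is prescribed. The two constructions have different ranges: the Poisson suspension can be superposed on any process and preserves its alphabet, whereas the exact cancellations of Section 6 rely on the linear structure of the second track. We do not know whether arbitrary rates can be reached with two states, or in Theorem 5.1.

## REFERENCES

[1] BRADLEY, R. C. (1986). A bilaterally deterministic $\rho$-mixing stationary random sequence. *Trans. Amer. Math. Soc.* **294** 233–241.

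[2] BRADLEY, R. C. (2005). Basic properties of strong mixing conditions. A survey and some open questions. *Probab. Surv.* **2** 107–144.

[3] BURTON, R. M., DENKER, M. and SMORODINSKY, M. (1996). Finite state bilaterally deterministic strongly mixing processes. *Israel J. Math.* **95** 115–133.

[4] CHOR, B. and GOLDREICH, O. (1988). Unbiased bits from sources of weak randomness and probabilistic communication complexity. *SIAM J. Comput.* **17** 230–261.

[5] COVER, T. M. (1975). A proof of the data compression theorem of Slepian and Wolf for ergodic sources. *IEEE Trans. Inform. Theory* **21** 226–228.

[6] CSÁKI, P. and FISCHER, J. (1963). On the general notion of maximal correlation. *Magyar Tud. Akad. Mat. Kutató Int. Közl.* **8** 27–51.

[7] GILBERT, E. N. (1960). Synchronization of binary messages. *IRE Trans. Inform. Theory* **6** 470–477.

[8] KOLMOGOROV, A. N. and ROZANOV, YU. A. (1960). On strong mixing conditions for stationary Gaussian processes. *Theory Probab. Appl.* **5** 204–208.

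[9] ORNSTEIN, D. S. and WEISS, B. (1975). Every transformation is bilaterally deterministic. *Israel J. Math.* **21** 154–158.

[10] ROY, E. (2007). Ergodic properties of Poissonian ID processes. *Ann. Probab.* **35** 551–576.
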